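\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf\boldmath #1}}
\newcommand{\subh}[1]{\vspace{1ex}\par\noindent{\emph{#1}}}

\title{Computing all maps into a sphere, in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\v Cadek, Kr\v c\'al, Matou\v sek, Sergeraert, Vok\v r\'\i nek, and Wagner showed that the set $[X,Y]$ of homotopy classes of maps between finite complexes is computable if $Y$ is $(d-1)$-connected and $\dim X\le 2d-2$. Manin extended this to targets that are rationally $H$-spaces through dimension $\dim X$.

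We give an algorithm for all targets that are rationally \emph{two-stage}. These include all spheres $S^d$, $d\ge2$, with no bound on $\dim X$. The output is an explicit family of Abelian groups indexed by the solutions of explicit Diophantine equations. No equations occur in the first dimension beyond Manin's range, which answers a question of his. For fixed $d$ and $\dim X\le 3d-3$, such a description is obtained in polynomial time.

Using the recent negative solution of Hilbert's tenth problem over number fields, we also characterize the simply connected $Y$ and the integers $n$ for which the cardinality of $[X,Y]$ is computable for all $X$ of dimension at most $n$. Finally, for $\dim X=2d$ and $(d-1)$-connected $Y$, triviality of $[X,Y]$ is decidable if $d$ is odd, and undecidable, already for $Y=S^d$, if $d$ is even.
\end{abstract}

\section{Introduction}

From a certain dimension on, maps into a sphere can do arithmetic. For even $d$, the question whether a map into $S^d$ extends from a subcomplex to a given $2d$-dimensional complex encodes arbitrary Diophantine equations, and so no algorithm can answer it~\cite{ext}.

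Here we show that the maps into a sphere can nevertheless be classified algorithmically in every dimension, provided that the equations are accepted as a part of the answer. We also determine exactly when the number of homotopy classes can be computed.

\heading{The problem.} We are given finite nonempty simplicial complexes $X$ and $Y$, with $Y$ $1$-connected, and we want to compute the set $[X,Y]$ of homotopy classes of maps $X\to Y$. In general this set is infinite and has no natural group structure. A typical example, due to Pontryagin \cite{Pon}, is
\begin{equation}\label{e:pon}
[S^1\times S^2,S^2]\cong\bigsqcup_{a\in\Z}\Z/2a\Z .
\end{equation}

\heading{Earlier results.} Brown \cite{Brown} computed $[X,Y]$ when the relevant homotopy groups of $Y$ are finite. \v Cadek et al.\ \cite[Theorem~1.1]{src} computed it, as an Abelian group, in the \emph{stable range}, where $Y$ is $(d-1)$-connected and $\dim X\le 2d-2$. For fixed $d$, their algorithm runs in polynomial time \cite{polypost,thesis}. Filakovsk\'y and Vok\v r\'\i nek \cite{FV} showed that homotopy of two given maps into a $1$-connected complex is always decidable.

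The widest range known to us is due to Manin \cite{Manin}, who generalized work of Vok\v r\'\i nek \cite{Vok} on odd spheres. Let $(\Lambda V,\partial)$ be the Sullivan minimal model of $Y$, so that $V^i=\Hom(\pi_i(Y),\Q)$; see \cite{FHT}. Then $Y$ is a \emph{rational $H$-space through dimension $n$} if $\partial V^{\le n}=0$. Manin computes $[X,Y]$ under this assumption for $\dim X\le n$. He notes that (\ref{e:pon}) lies outside his framework, and asks for a computable description in the next, ``critical'' dimension, even just for maps into even spheres.

On the negative side, Kr\v c\'al \cite{thesis} reduced the solvability of homogeneous quadratic equations to the existence of a nontrivial map. In particular, deciding whether $|[X,Y]|=1$ can be NP-hard for $\dim X=2d$ and $(d-1)$-connected $Y$. The existence of an algorithm for this problem was left open in~\cite{src}.

\heading{New results.} We call $Y$ \emph{two-stage through dimension $n$} if the generators of its minimal model can be chosen so that
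\[
V^{\le n}=V_0\oplus V_1,\qquad \partial V_0=0,\qquad \partial V_1\subseteq\Lambda V_0 .
\]
Spheres, complex Grassmannians, and all other $1$-connected homogeneous spaces of compact Lie groups have this property for every $n$, since their models are pure \cite{FHT}. Manin's hypothesis is the case $V_1=0$. The critical dimension is covered by $V_0=V^{<n}$, $V_1=V^n$.

By an \emph{explicit} map we mean a simplicial map defined on an iterated barycentric subdivision. Homotopy classes are input and output as explicit maps.

\begin{theorem}\label{t:main}
There is an algorithm that, given $n\ge 2$ and finite complexes $X,Y$, where $\dim X\le n$ and $Y$ is $1$-connected and two-stage through dimension $n$, computes a finite set $C$, finitely generated Abelian groups $O$ and $G$, polynomial maps $q_c\colon\Z^r\to O$ and $m_{c,1},\dots,m_{c,s}\colon\Z^r\to G$ for $c\in C$, and a bijection
\begin{equation}\label{e:main}
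[X,Y]\cong\bigsqcup_{c\in C}\ \bigsqcup_{\substack{a\in\Z^r\\ q_c(a)=0}} G/\langle m_{c,1}(a),\dots,m_{c,s}(a)\rangle
\end{equation}
that can be evaluated in both directions. It also computes a tuple $u$ of integral cohomology classes of $Y$, of positive degrees, and injective affine maps $w_c$ such that $f^*u=w_c(a)$ for all $f$ in the part indexed by $(c,a)$. Moreover, the following can be achieved.
\begin{enumerate}
\item[\rm(i)] If $Y$ is a sphere, then the $q_c$ are at most quadratic and the $m_{c,k}$ are affine.
\item[\rm(ii)] If $Y$ is a rational $H$-space through dimension $n-1$, then $O=0$.
\end{enumerate}
\end{theorem}

Part (ii) answers Manin's question for the sets $[X,Y]$. Thus in the critical dimension the answer always has the shape of (\ref{e:pon}), with polynomial matrices in place of $2a$.

\subh{Running time.} The next theorem enlarges the range of polynomial-time computation from $2d-2$ to $3d-3$.

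\begin{theorem}\label{t:poly}
Fix $d\ge2$. Given finite complexes $X,Y$, where $Y$ is $(d-1)$-connected and $\dim X\le 3d-3$, one can compute in polynomial time finitely generated Abelian groups $A,O,G$, a quadratic map $q\colon A\to O$, and affine maps $m_1,\dots,m_s\colon A\to G$ such that
\[
[X,Y]\cong\bigsqcup_{a\in A,\ q(a)=0}G/\langle m_1(a),\dots,m_s(a)\rangle .
\]
The element corresponding to a given simplicial map is computed in polynomial time as well. If $\dim X\le 2d-1$, then $O=0$, and triviality and finiteness of $[X,Y]$ are decidable in polynomial time. If $\dim X\le 2d-2$, then also $G=0$, and $A$ is the group computed in~\cite{src}.
\end{theorem}

\subh{Arbitrary targets.} For a bare set, the analogue of the isomorphism type computed in \cite{src} is the cardinality, an element of $\{1,2,\dots,\infty\}$. We settle its computability for all $1$-connected targets and all dimensions.

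Given $Y$ and $n$, let $I$ be the set of all $i\le n$ with $\pi_i(Y)$ infinite. For even $i\in I$, let $\ell(i)$ be the largest $\ell\ge 1$ such that $\ell i\le n$ and none of $2i,3i,\dots,\ell i$ lies in $I$. Let $J_\ell(S^i)=S^i\cup e^{2i}\cup\dots\cup e^{\ell i}$ be the $\ell$th James reduced product. We call $Y$ \emph{isotropic through dimension $n$} if, for every even $i\in I$, some element of infinite order in $\pi_i(Y)$ extends to a map $J_{\ell(i)}(S^i)\to Y$. We will see that this means that certain forms read off from $\partial$ have a common nonzero rational zero.

\begin{theorem}\label{t:count}
Let $Y$ be a $1$-connected finite complex and let $n\ge2$.
\begin{enumerate}
\item[\rm(a)] Suppose that $Y$ is isotropic through dimension $n$ and $\dim X\le n$. Then $[X,Y]$ is finite iff $H^i(X;\Q)=0$ for all $i\in I$. A single algorithm computes $|[X,Y]|$ for all such $X,Y$, and lists the classes if there are finitely many.
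\item[\rm(b)] Otherwise, there is a number field $\EE$ such that Hilbert's tenth problem over $\EE$ reduces to deciding, for a given $X$ with $\dim X\le n$, whether $[X,Y]$ is finite.
\end{enumerate}
\end{theorem}

Hilbert's tenth problem over $\EE$ asks whether a given polynomial has a zero over $\EE$. It was recently shown undecidable for $\EE=\Q$ \cite{OpenAI,BB1} and then for every number field \cite{BB2}. Hence \emph{$|[X,Y]|$ is computable for all $X$ of dimension at most $n$ if and only if $Y$ is isotropic through dimension $n$.} The three cited works are preprints, and the general case of \cite{BB2} uses a recently announced proof of the $abc$ conjecture. We need them only to pass from our reductions to undecidability.

For example, $\mathbb{CP}^k$ is isotropic exactly for $n\le 2k+1$. A wedge of odd spheres is isotropic for all $n$, although the extension problem for such targets can be undecidable \cite{ext}. If $Y$ is $(d-1)$-connected and $n<4\lceil d/2\rceil$, then $\ell(i)=1$ for all even $i\in I$, and we get the following.

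\begin{cor}\label{c:parity}
For $(d-1)$-connected $Y$, the number $|[X,Y]|$ is computable if $d$ is even and $\dim X\le 2d-1$, and also if $d$ is odd and $\dim X\le 2d+1$.
\end{cor}

\subh{Sharpness.} Both bounds are optimal, by the next theorem applied to the sphere of dimension $2\lceil d/2\rceil$. Together with the corollary, it settles the triviality problem from \cite{src}: it is decidable exactly for odd~$d$.

\begin{theorem}\label{t:sphere}
Fix an even $d\ge2$.
\begin{enumerate}
\item[\rm(a)] Computing $|[X,S^d]|$ for $\dim X\le 2d-1$ is \#P-hard.
\item[\rm(b)] Hilbert's tenth problem over $\Q$ reduces to deciding whether $|[X,S^d]|=1$ for $\dim X\le 2d$.
\end{enumerate}
\end{theorem}

In particular, the equations in (\ref{e:main}) cannot in general be solved. The two-stage hypothesis cannot be dropped either: Theorem~\ref{t:main} fails for $Y=S^4\vee S^7$ (Section~\ref{s:fail}).

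\subh{What remains open.} We give no time bound for Theorem~\ref{t:main}, and we do not treat maps prescribed on a subcomplex. We also do not classify the targets for which triviality of $[X,Y]$, as opposed to finiteness, is decidable.

\section{An outline of the methods}

\heading{Maps into a homotopy fiber.} If $Y$ is the homotopy fiber of a map $\kappa\colon B\to L$, then $[X,Y]$ is a disjoint union of cokernels, one for each class in $[X,B]$ that is annihilated by $\kappa$. This is classical \cite{JT,Rutter}; see \cite{KMT,Taylor} for maps into $S^2$. The algorithmic difficulty is that there are infinitely many cokernels. We choose $B$ and $L$ so that they form finitely many polynomial families.

For Theorem~\ref{t:poly}, both $B$ and $L$ are stable Postnikov stages. The map $\kappa$ is then quadratic, and we interpolate it using the algorithm of~\cite{src}.

For Theorem~\ref{t:main}, the Postnikov system of $Y$ is in the wrong order. For instance, $S^d$ with $d$ even has many torsion stages above its infinite stage in dimension $2d-1$. The main step is to move all torsion into $B$, leaving a product of integral Eilenberg--MacLane spaces as $L$. Then $B$ is a rational $H$-space, and we parametrize $[X,B]$ by finitely many lattices, following an idea of Vok\v r\'\i nek \cite{Vok} and Manin~\cite{Manin}.

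\heading{Counting.} In the isotropic case, a suitable rational cohomology class of $X$ yields infinitely many maps that factor through a James product. In the other case we are handed a system of forms about which we know only that it has no nonzero rational zero. We use this property to recover a number field, and a point of a prescribed variety over it, from any rationally nontrivial map. The argument adapts the flat extension method for moment matrices of Curto and Fialkow~\cite{CF}.

\section{Topological and algorithmic preliminaries}

We write $P_i(Y)$ for the $i$th Postnikov stage and $\varphi_i\colon Y\to P_i(Y)$ for the canonical map. A map of $1$-connected spaces that is an isomorphism on $\pi_i$ for all $i\le n$ induces a bijection on $[X,\cdot\,]$ for $\dim X\le n$. Every map of $1$-connected spaces has a Moore--Postnikov tower of principal fibrations \cite[Theorem~4.71]{Hatcher}.

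An \emph{integral product} is a finite product $K$ of spaces $K(\Z,i)$ with $i\ge2$, regarded as a topological Abelian group. A homotopy class of maps into $K$ is a tuple of integral cohomology classes.

\subsection{Known subroutines}

\begin{enumerate}
\item[(S1)] For a $1$-connected finite complex, or a $1$-connected simplicial set with polynomial-time homology, one can compute the groups $\pi_i$, the stages $P_i$ as Kan simplicial sets with effective homology, the maps $\varphi_i$, and the Postnikov classes. The time is polynomial for fixed $i$ \cite{polypost}. Generators of $\pi_i$ of a finite complex can be found as explicit maps~\cite{FFWZ}.
\item[(S2)] One can decide whether two simplicial maps $X\to P_i$ are homotopic. For a simplicial map $g\colon X\to P_i$, one can compute generators of $\pi_1(\Map(X,P_i),g)$. These are the claims (null) and (gen) of \cite[Section~4]{FV}, for the fibration $X\times P_i\to X$ with the section $(\id,g)$.
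\item[(S3)] If $P_i$ is $(d-1)$-connected and $i\le 2d-2$, then it is an Abelian $H$-group with a computable addition $\boxplus$. For every finite $X$ one can compute $[X,P_i]$ as a direct sum of cyclic groups with simplicial representatives of the generators, express any simplicial map in these generators, and find nullhomotopies $CX\to P_i$ \cite[Sections 5 and~6]{src}. In fixed dimension the time is polynomial~\cite{polypost,thesis}.
\end{enumerate}

Where running time does not matter, we also use exhaustive search. By simplicial approximation, a map or a homotopy between finite complexes that is known to exist can be found in explicit form. The same holds for a lift, up to homotopy, of a simplicial map through $\varphi_i$.

\begin{lemma}[Listing]\label{l:list}
Let $B$ be a $1$-connected finite complex, let $K$ be an integral product with factors of degree at most $n$, and let $u\colon B\to K$ be given by cocycles. Suppose that $\dim X\le n$ and that $u_*\colon H^i(X;\pi_i(B))\to H^i(X;\pi_i(K))$ has finite kernel for $2\le i\le n$. Then for every $w\in[X,K]$ there are finitely many $g\in[X,B]$ with $ug=w$, and they can be listed.
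\end{lemma}

\begin{proof}
This is a variant of Brown's search \cite{Brown}. The degree $i$ part $u_i$ of $u$ comes from a unique, computable tuple of classes on $P_i=P_i(B)$. We inductively build a finite list of simplicial maps $X\to P_i$ representing all classes that pull $u_2,\dots,u_i$ back to $w_2,\dots,w_i$.

For each map on the list for $P_{i-1}$, we decide by linear algebra whether it lifts. If it does, its lifts are obtained from one of them by adding classes $z\in H^i(X;\pi_i(B))$, and adding $z$ changes the pullback of $u_i$ by $u_*z$. So finitely many $z$ give $w_i$, and we can find them. At $i=n$ we remove repetitions using (S2) and lift to~$B$.
\end{proof}

\subsection{Maps into a homotopy fiber}

Let $L$ be a $2$-connected Abelian $H$-group, and put
\[
O=[X,L],\qquad G=\ker\bigl([X\times S^1,L]\to[X,L]\bigr)=\pi_1(\Map(X,L),0).
\]
Let $\pr\colon X\times S^1\to X$ be the projection. Given $\kappa\colon B\to L$ and $g\colon X\to B$, we regard loops at $g$ as maps $\gamma\colon X\times S^1\to B$, and we obtain a homomorphism
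\[
\mu_g\colon\pi_1(\Map(X,B),g)\to G,\qquad \mu_g(\gamma)=[\kappa\gamma]-[\kappa g\pr].
\]

\begin{lemma}[cf.\ \cite{JT,Rutter}]\label{l:fiber}
Let $Y\subseteq B$ be $1$-connected CW-complexes, and let $\kappa\colon(B,Y)\to(L,0)$ induce isomorphisms $\pi_i(B,Y)\to\pi_i(L)$ for $2\le i\le n+1$. Let $\dim X\le n$. Then the image of $[X,Y]\to[X,B]$ consists of the $g$ with $[\kappa g]=0$ in $O$. The group $G/\operatorname{im}\mu_g$ acts freely and transitively on the preimage of such a $g$. If $f_0,f_1\colon X\to Y$ are joined by a homotopy in $B$, then its composition with $\kappa$ is a loop that carries $[f_0]$ to $[f_1]$.
\end{lemma}

\begin{proof}
Let $F$ be the homotopy fiber of $\kappa$. By the five lemma, $Y\to F$ is an isomorphism on $\pi_i$ for $i\le n$, and so $[X,Y]=[X,F]$. The claims now express the exact sequence of the fibration $\Map(X,F)\to\Map(X,B)\to\Map(X,L)$. Changes of basepoint in the last space are harmless, because it is an $H$-group.
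\end{proof}

\section{The main algorithm}

\subsection{Moving the torsion into the base}

A \emph{presentation} of $Y$ consists of the following data:
\begin{itemize}
\item integral products $K$ and $L$, with factors of degrees in $[2,n]$ and $[3,n+1]$, respectively;
\item a $1$-connected space $B\supseteq Y$ of finite type with $\pi_i(B)=0$ for $i>n$;
\item maps $\kappa\colon(B,Y)\to(L,0)$, $u\colon B\to K$, $\alpha\colon K\times B\to B$, and an integer $N\ge1$.
\end{itemize}
They are subject to four conditions.
\begin{enumerate}
\item[(P1)] $\kappa$ satisfies the hypothesis of Lemma~\ref{l:fiber}.
\item[(P2)] $u$ is a rational homotopy equivalence.
\item[(P3)] $\alpha(0,\cdot)\sim\id_B$, and $u\alpha$ is homotopic to $(y,b)\mapsto Ny+u(b)$.
\item[(P4)] Each component $\kappa_l\in H^*(B;\Z)$ of $\kappa$ satisfies $\alpha^*\kappa_l=\sum_\nu x^\nu\times z_{l,\nu}$, where the $x^\nu$ are monomials in the fundamental classes of $K$ and $z_{l,\nu}\in H^*(B;\Z)$.
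\end{enumerate}

\begin{proposition}\label{p:pres}
If $Y$ is two-stage through dimension $n$, then it has a presentation in which $K$ has $\dim V_0^i$ factors $K(\Z,i)$ and $L$ has $\dim V_1^i$ factors $K(\Z,i+1)$, for every $i$.
\end{proposition}

The key is the next lemma. For product fibrations it appears in \cite[Section~3]{Manin}.

\begin{lemma}\label{l:kill}
Let $E\to K$ be a fibration over an integral product, with fiber $F$ over $0$, and let $E_N$ be its pullback along multiplication by $N$. Let $\theta\in H^k(E,F;\pi)$, where either $\pi$ is finite, or $\pi=\Z$ and $\theta$ is torsion. Then $\theta$ vanishes in $H^k(E_N,F;\pi)$ for some $N\ge 1$. Consequently, every class on $F$ with finite coefficients extends to some $E_N$.
\end{lemma}

We first derive the proposition from the lemma.

\begin{proof}[Proof of Proposition~\ref{p:pres}]
Let $P=P_n(Y)$. By hypothesis, its rationalization $P_\Q$ is the homotopy fiber of a map $K_\Q\to L_\Q$. After rescaling the factors of $K_\Q$, the classes defining $P\to K_\Q$ are integral. They give a map $P\to K$, which we turn into an inclusion. The resulting map of pairs $(K,P)\to(L_\Q,0)$ is an isomorphism on rational relative homotopy groups. After rescaling the factors of $L_\Q$, it too is integral. We obtain a map $K\to L$, with homotopy fiber $T_0$, and a rational equivalence $P\to T_0$.

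Both $P$ and $T_0$ are $1$-connected, of finite type, and have no homotopy above dimension $n$. So there is a tower $P\simeq T_n\to\dots\to T_0$ in which $T_i$ is the homotopy fiber of a class $\theta_i\in H^{i+1}(T_{i-1};A_i)$, with $A_i$ finite.

We construct fibrations $B_i\to L$ with fiber $T_i$, together with rational equivalences $B_i\to K$. For $i=0$ we turn $K\to L$ into a fibration. Given $B_{i-1}$, Lemma~\ref{l:kill} extends $\theta_i$ to some $(B_{i-1})_N$, and we let $B_i$ be the homotopy fiber of this extension. Then $B_i\to L$ has fiber $T_i$. Both maps in $B_i\to(B_{i-1})_N\to B_{i-1}$ have fibers with finite homotopy groups, and so they are rational equivalences.

Put $B=B_n$. It is $1$-connected because $P$ and $L$ are. For $i>n$, the group $\pi_i(B)$ is finite and embeds in the free group $\pi_i(L)$, and so it is zero. We turn $Y\to P\to B$ into an inclusion. Since $(P,Y)$ is $(n+1)$-connected, $\pi_i(B,Y)=\pi_i(B,P)=\pi_i(L)$ for $i\le n+1$. Thus (P1) and (P2) hold.

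Next, we try to lift $(y,b)\mapsto y+u(b)$ through the Moore--Postnikov tower of $u$, using the identity on $0\times B$. The tower has finitely many stages, and each obstruction is a class on $(K\times B,0\times B)$ with finite coefficients. By Lemma~\ref{l:kill} for $K\times B\to K$, it disappears after precomposition with a map $N'\times\id$. This yields $\alpha$ and $N$ as in (P3).

Finally, $\alpha^*\kappa_l-1\times\kappa_l$ is a class on $(K\times B,0\times B)$. Rationally it has the form $\sum_{\nu\ne0}x^\nu\times z_{l,\nu}$. Precomposing $\alpha$ with $N'\times\id$ preserves (P3), with $NN'$ in place of $N$, and multiplies $z_{l,\nu}$ by $(N')^{|\nu|}$. So we may take the $z_{l,\nu}$ integral. Then (P4) holds up to a torsion class on $(K\times B,0\times B)$, which one more application of Lemma~\ref{l:kill} removes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:kill}]
First let $\pi=\Z/p$ with $p$ prime. By the computations of Cartan and Serre, the algebra $H^*(K;\Z/p)$ is generated by Steenrod operations applied to the fundamental classes. Hence multiplication by $p$ induces zero on $\tilde H^*(K;\Z/p)$. The map $(E_p,F)\to(E,F)$ therefore induces zero on the second page $\tilde H^s(K;H^t(F;\Z/p))$ of the relative Serre spectral sequence. So it strictly raises the filtration of $H^k$. This filtration has at most $k+1$ steps, and $N=p^{k+1}$ works.

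For general finite $\pi$, take a subgroup $\pi'$ of prime order. By induction on $|\pi|$, some pullback kills the image of $\theta$ with coefficients in $\pi/\pi'$. There $\theta$ comes from a class with coefficients in $\pi'$, which a second pullback kills. An integral torsion class is the Bockstein of a class with finite coefficients, and so it is killed too. For the last claim, we kill the coboundary of the given class in $H^*(E,F;\pi)$.
\end{proof}

\subsection{Finding a presentation}

\begin{lemma}\label{l:find}
If $Y$ has a presentation, then one can be found algorithmically. The same holds if the degrees or the numbers of the factors of $K$ and $L$ are prescribed.
\end{lemma}

\begin{proof}
We encode presentations by finite data whose validity has a finite, checkable witness, and we search through all data and witnesses.

We encode $B$ by a $1$-connected finite complex $\bar B$ with $\pi_{n+1}(\bar B)=0$ that contains a subdivision of $Y$. It stands for $B=P_n(\bar B)$, which is obtained from $\bar B$ by attaching cells of dimension at least $n+3$. Every $B$ in a presentation arises in this way, since it has finite type. Cohomology and relative homotopy groups in degrees at most $n+1$, and maps from complexes of dimension at most $n+1$, are the same for $\bar B$ and for $B$. In the same way we encode $K$ by a finite complex $\bar K$ with cocycles representing the fundamental classes. The classes $u$, $\kappa$, $z_{l,\nu}$ are given by cocycles, relative to $Y$ in the case of $\kappa$. Since $B$ has no homotopy above dimension $n$, giving $\alpha$ amounts to giving an explicit map from the $(n+1)$-skeleton of $\bar K\times\bar B$ to $\bar B$.

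Simple connectivity is witnessed by explicit nullhomotopies, and the first half of (P3) by an explicit homotopy on the $(n+1)$-skeleton. The second half of (P3), and (P4), are identities in cohomology of degree at most $n+1$, which can be checked on that skeleton. Condition (P2) and the conditions on $\bar B$ and $\bar K$ are checked by computing homotopy groups and evaluating cocycles on their generators, using (S1).

For (P1), we compute a finite generating set of $\pi_i(\bar B,Y)$. It consists of generators of $\pi_i(\bar B)$ and of nullhomotopies, found by search, of generators of $\ker(\pi_{i-1}(Y)\to\pi_{i-1}(\bar B))$. A witness is a list of elements that $\kappa$ maps to a basis of $\pi_i(L)$, together with homotopies expressing every generator in terms of this list.
\end{proof}

\subsection{Computing the description}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The algorithm goes as follows.
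\begin{enumerate}
\item Find a presentation of $Y$, and compute the groups $O$ and $G$ for its space $L$. They are sums of cohomology groups of $X$.
\item Choose a basis $h_1,\dots,h_r$ of a complement of the torsion in $[X,K]$, and put $h(a)=\sum a_kh_k$ for $a\in\Z^r$. Choose a finite set $W$ of coset representatives of $Nh(\Z^r)$ in $[X,K]$.
\item Using Lemma~\ref{l:list} and (P2), list without repetition the classes $g_c\in[X,B]$, $c\in C$, with $ug_c\in W$.
\item Using (S2), compute generators $\gamma_{c,1},\dots,\gamma_{c,s}$ of each $\pi_1(\Map(X,B),g_c)$.
\item Output $w_c(a)=g_c^*u+Nh(a)$ and the maps with the components
\begin{align*}
q_c(a)_l&=\sum_\nu h(a)^\nu\smile g_c^*z_{l,\nu},\\
m_{c,k}(a)_l&=\sum_\nu \pr^*h(a)^\nu\smile\bigl(\gamma_{c,k}^*z_{l,\nu}-\pr^*g_c^*z_{l,\nu}\bigr).
\end{align*}
\end{enumerate}
These maps are polynomials in $a$ with computable coefficients.

To prove correctness, we note that $(y,b)\mapsto(y,\alpha(y,b))$ is a fiber homotopy equivalence of $K\times B$ over $K$, by (P3) and because $K$ is connected. So for every $h\colon X\to K$, the map $g\mapsto\alpha(h,g)$ is a self-equivalence of $\Map(X,B)$. It adds $Nh$ to $ug$. Hence, for every $w$, it is a bijection from the classes with $ug=w$ to the classes with $ug=w+Nh$. Every element of $[X,K]$ is uniquely of the form $w+Nh(a)$ with $w\in W$. Therefore
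\[
C\times\Z^r\to[X,B],\qquad (c,a)\mapsto g_{c,a}=\alpha(h(a),g_c),
\]
is a bijection, and the loops $\alpha(h(a)\pr,\gamma_{c,k})$ generate the fundamental group at $g_{c,a}$. By (P4), we have $[\kappa g_{c,a}]=q_c(a)$, and $\mu_{g_{c,a}}$ sends these loops to the $m_{c,k}(a)$. Now Lemma~\ref{l:fiber} gives (\ref{e:main}), once an origin is chosen in each nonempty part.

Given an explicit $f\colon X\to Y$, we read off $a$ from $f^*u$ and find $c$ by homotopy tests in $B$. As the origin we take the first map $f_0$, in a fixed enumeration of the explicit maps, with the same $(c,a)$. We search for a homotopy from $f_0$ to $f$ in $\bar B$ and pull the relative classes $\kappa$ back along it. This gives the element of $G$ that represents $f$. The inverse bijection is evaluated by enumerating the explicit maps.

For (ii), we search only for presentations in which all factors of $L$ have degree $n+1$; then $O=0$. For (i), we can take $L$ trivial unless $Y=S^d$ with $d$ even and $n\ge 2d-1$. In that case we take $K=K(\Z,d)$ and $L=K(\Z,2d)$. Only the monomials $1,x,x^2$ occur, and the coefficient of $x^2$ has degree $0$, so it does not contribute to $m_{c,k}$.
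\end{proof}

\section{Polynomial time in the metastable range}

Let $Y$ be $(d-1)$-connected and let $n=3d-3$. Put $P=P_{2d-2}(Y)$, and let $M=P\cup_\varphi CY$ be the simplicial mapping cone of $\varphi=\varphi_{2d-2}$. Its reduced chain complex is the algebraic mapping cone of $\varphi_*$, and so $M$ has polynomial-time homology \cite{polypost}. By (S1), we can compute $L=P_{3d-2}(M)$ and evaluate the composition $\kappa\colon P\to M\to L$ in polynomial time.

If we regard $\varphi$ as an inclusion, the pair $(P,Y)$ is $(2d-1)$-connected. By homotopy excision \cite[Proposition~4.28]{Hatcher}, $\pi_i(P,Y)\to\pi_i(M)$ is an isomorphism for $i\le 3d-2=n+1$. In particular, $L$ is $(2d-1)$-connected. So (S3) applies to both $P$ and $L$, and Lemma~\ref{l:fiber} applies with $B=P$.

\begin{lemma}\label{l:quad}
For every complex $Z$, the map $\kappa_*\colon[Z,P]\to[Z,L]$ is quadratic. That is, $b(x,y)=\kappa_*(x+y)-\kappa_*(x)-\kappa_*(y)$ is biadditive.
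\end{lemma}

\begin{proof}
By naturality, it suffices to show that
\[
\xi=\sum_{S\subseteq\{1,2,3\}}(-1)^{|S|}\,\kappa_*\Bigl(\sum_{k\in S}p_k\Bigr)\in[P^3,L]
\]
is zero, where $p_1,p_2,p_3$ are the projections. The terms cancel in pairs on each of the three coordinate subspaces $P^2$. By the Freudenthal theorem, $L\simeq\Omega P_{3d-1}(\Sigma M)$. Since $\Sigma(P^3)$ splits as a wedge of suspended smash products of the factors, $\xi$ factors through $P\wedge P\wedge P$. This space is $(3d-1)$-connected, while $L$ has no homotopy above dimension $3d-2$. Hence $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:poly}]
We use $\partial\Delta^2$ as $S^1$. By (S3), we compute $O$, $G$, the group $A=[X,P]$ with generators $e_k$, and generators $\gamma_1,\dots,\gamma_s$ of $\ker([X\times S^1,P]\to[X,P])$. Translation in the $H$-group $P$ shows that the loops $\pr^*a+\gamma_l$ generate the fundamental group of the component $a$ of $\Map(X,P)$. So Lemmas \ref{l:fiber} and~\ref{l:quad} give the desired bijection, where for $a=\sum a_ke_k$,
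\begin{align*}
q(a)&=\sum_k a_k\kappa_*(e_k)+\sum_k\binom{a_k}{2}b(e_k,e_k)+\sum_{k<k'}a_ka_{k'}\,b(e_k,e_{k'}),\\
m_l(a)&=\kappa_*(\gamma_l)+\sum_k a_k\,b(\pr^*e_k,\gamma_l).
\end{align*}
The coefficients require polynomially many evaluations of $\kappa_*$, each on a sum of at most two generators.

Next, we fix the origins. For $a$ with $q(a)=0$, we compute a representative $g_a\colon X\to P$ from the reduced coordinates of $a$ by doubling and adding in a fixed order. We then compute a nullhomotopy of $\kappa g_a$ by (S3). This pair is a map into the homotopy fiber of $\kappa$, and it serves as the origin. The addition of \cite[Section~5]{src} is defined stage by stage by a formula
\begin{equation}\label{e:plus}
(\sigma,\sigma')\boxplus(\tau,\tau')=(\sigma\boxplus\tau,\ \sigma'+\tau'+\varepsilon(\sigma,\tau)),
\end{equation}
where the correction $\varepsilon$ depends only on the lower stages. The number of stages is constant, and so polynomially many additions keep the bit sizes polynomial.

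Given a simplicial $f\colon X\to Y$, we compute $a=[\varphi f]$. By (\ref{e:plus}), the equation $g\boxplus g_a=\varphi f$ can be solved exactly for a simplicial map $g\colon X\to P$, one stage at a time. Then $[g]=0$, and adding $g_a$ to a nullhomotopy of $g$ gives a homotopy from $\varphi f$ to $g_a$. We now have homotopies from $\kappa\varphi f$ to $\kappa g_a$, from $\kappa g_a$ to $0$, and, through the cone $CY$, from $\kappa\varphi f$ to $0$. They form a simplicial map $X\times\partial\Delta^2\to L$. Its class in $G$, computed by (S3), is the second coordinate of $f$.

Since $L$ is $(2d-1)$-connected, $O=0$ for $\dim X\le 2d-1$ and $G=0$ for $\dim X\le 2d-2$. If $A$ is finite, then all $m_l(a)-m_l(0)$ are torsion. So for $O=0$, the set $[X,Y]$ is finite, or trivial, iff both $A$ and $G/\langle m_1(0),\dots,m_s(0)\rangle$ are.
\end{proof}

\section{Counting the homotopy classes}

Here we prove Theorem~\ref{t:count}. For even $i$ we write $J_\ell=J_\ell(S^i)$. Its rational cohomology is $\Q[x]/(x^{\ell+1})$, and its rationalization is the homotopy fiber of $x^{\ell+1}\colon K(\Q,i)\to K(\Q,(\ell+1)i)$. A map $S^i\to S^i$ of degree $t$ induces a cellular self-map $\sigma_t$ of $J_\ell$ that multiplies $H_{li}$ by $t^l$. The telescope of $\sigma_2,\sigma_3,\dots$ is thus the rationalization of $J_\ell$.

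\subsection{The isotropic case}

\begin{proof}[Proof of Theorem~\ref{t:count}(a)]
If $H^i(X;\Q)=0$ for all $i\in I$, then all $H^i(X;\pi_i(Y))$ are finite. So $[X,Y]$ is finite and can be listed, by Lemma~\ref{l:list} with $K$ a point. It remains to show that $[X,Y]$ is infinite otherwise.

Take the largest $i\in I$ for which there is a nonzero $y\in H^i(X;\Q)$. Put $J=S^i$ for odd $i$ and $J=J_{\ell(i)}$ for even $i$. In the even case $(\ell(i)+1)i$ exceeds $n$ or lies in $I$, and so $y^{\ell(i)+1}=0$. In both cases, $y$ is therefore induced by a map $X\to J_\Q$. This map factors through a finite part of the telescope. So there is a map $g\colon X\to J$ that pulls the generator of $H^i(J;\Z)$ back to a class $y'$ of infinite order.

Choose $\psi\colon J\to Y$ whose restriction $\beta\in\pi_i(Y)$ has infinite order, and put $f_t=\psi\sigma_tg$. The map $\varphi_if_t$ factors through the fiber $K(\pi_i(Y),i)$ of $P_i\to P_{i-1}$, by the class $t\,y'\otimes\beta$. Two classes in $H^i(X;\pi_i(Y))$ give homotopic maps into $P_i$ only if their difference is a pullback of the looped Postnikov class $\Omega k_{i-1}$. That class is torsion, because $\Omega P_i$ is rationally a product of Eilenberg--MacLane spaces. But $y'\otimes\beta$ has infinite order, and so the $f_t$ are pairwise nonhomotopic.
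\end{proof}

\subsection{From symmetric tensors to complexes}

Fix an even $i\in I$ and an integer $j$ with $2\le j\le\ell(i)$. Write $\Pi_k=\pi_k(Y)\otimes\Q$. Thus $ji\le n$ and $\Pi_{2i}=\Pi_{3i}=\dots=\Pi_{ji}=0$. If we set all generators of degree other than $i$ to zero in $\partial\colon V^{li-1}\to\Lambda V$, we obtain homogeneous polynomial maps
\[
F_l\colon\Pi_i\to\Pi_{li-1},\qquad \deg F_l=l,\quad 2\le l\le j .
\]
Let $\Phi$ be the symmetric $j$-linear map with $\Phi(v,\dots,v)=F_j(v)$.

Let $D$ be a rational vector space with a finite basis, and let $R\subseteq\Sym^jD$ be a subspace. We call a linear map $\phi\colon D\to\Pi_i$ \emph{feasible} if $F_l\circ\phi=0$ for $2\le l<j$ and $\Phi\circ\Sym^j\phi$ vanishes on $R$.

\begin{lemma}\label{l:gadget}
From $D$ and $R$ one can compute a finite complex $X$, homotopy equivalent to one with cells only in dimensions $0,i,\dots,ji$, for which the following are equivalent:
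\begin{enumerate}
\item[\rm(1)] there is a nonzero feasible $\phi$;
\item[\rm(2)] some map $X\to Y$ is nonzero on $\pi_i\otimes\Q$;
\item[\rm(3)] $[X,Y]$ is infinite.
\end{enumerate}
For $D=\Q$ and $R=\Sym^jD$, one can take $X=J_j$.
\end{lemma}

\begin{proof}
Let $Z=(J_j)^{\dim D}$, and let $Z'$ be its $(j-1)i$-skeleton. The natural map $Z\to K(D,i)$ is an isomorphism on rational homology in degrees at most $ji$. Up to a common factor, it identifies the $ji$-cells of $Z$ with the monomials in $\Sym^jD$. By the relative Hurewicz theorem, $\pi_{ji}(Z,Z')$ is free Abelian on these cells. We choose elements of this group that form a basis of $R$, and we obtain $X$ by attaching cells to $Z'$ along their boundaries. Explicit representatives can be found by search, and so $X$ can be triangulated effectively.

The map $X\to K(D,i)$ is an isomorphism on rational homology below degree $ji$, and it identifies $H_{ji}(X;\Q)$ with $R$. The product of the maps $\sigma_t$ preserves $Z'$ and multiplies $\pi_{ji}(Z,Z')$ by $t^j$. So it induces a self-map $\sigma_t$ of $X$ that multiplies $H_{li}(X;\Z)$ by $t^l$.

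We claim that $\phi$ is induced by a map $X\to Y_\Q$ iff it is feasible. The pair $(K(D,i),X)$ has no rational cohomology below degree $ji$. So every map $X\to P_{ji-2}(Y)_\Q$ extends to $K(D,i)$. Maps from $K(D,i)$ correspond to homomorphisms $(\Lambda V^{\le ji-2},\partial)\to(\Sym D^*,0)$. For degree reasons, such a homomorphism vanishes on all generators outside $V^i$. It is therefore the same as a linear map $\phi$ with $F_l\circ\phi=0$ for $l<j$. The next Postnikov class pulls back to $F_j\circ\phi\in H^{ji}(K(D,i);\Pi_{ji-1})$, which vanishes on $X$ iff $\Phi\circ\Sym^j\phi$ vanishes on $R$. There are no further obstructions, since $\dim X\le ji$. This proves the claim, and with it (2)$\Rightarrow$(1).

The obstructions to lifting a map $X\to Y_\Q$ to $Y$ lie in finitely many groups $\Hom(H_{li}(X;\Z),T)$ with $T$ torsion. Each of them is removed by precomposition with some $\sigma_t$. Hence (1)$\Rightarrow$(2).

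If $f$ is as in (2), then the maps $f\sigma_t$ differ on $\pi_i$, and (3) follows. If (2) fails, then the restrictions of the maps $X\to Y$ to the $i$-skeleton fall into finitely many classes. Each has finitely many extensions, because $\pi_{2i}(Y),\dots,\pi_{ji}(Y)$ are finite. So (3) fails.
\end{proof}

\subsection{Recovering a number field}

\begin{proof}[Proof of Theorem~\ref{t:count}(b)]
Fix an even $i\in I$ at which isotropy fails; then $\ell(i)\ge2$. By the last sentence of Lemma~\ref{l:gadget}, the maps $F_2,\dots,F_{\ell(i)}$ have no common nonzero zero. Let $j\ge2$ be the least integer such that
\begin{equation}\label{e:aniso}
F_2(v)=\dots=F_j(v)=0\quad\Longrightarrow\quad v=0\qquad(v\in\Pi_i).
\end{equation}
Put $r=\dim\Pi_i$. We call a number field $\EE$ \emph{admissible} if there are a $\Q$-linear injection $\iota\colon\EE\to\Pi_i$ and a $\Q$-linear map $\rho\colon\EE\to\Pi_{ji-1}$ with
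\[
F_l\circ\iota=0\quad(2\le l<j),\qquad \Phi(\iota y_1,\dots,\iota y_j)=\rho(y_1\cdots y_j).
\]
By the minimality of $j$, the field $\Q$ is admissible. Admissible fields have degree at most $r$, and we fix one, $\EE$, of the largest degree.

By a theorem of Poonen \cite[Theorem~1.1]{Poonen}, Hilbert's tenth problem over $\EE$ reduces to deciding whether a projective $\EE$-variety $W$ has an $\EE$-point. Using $\operatorname{Spec}\EE\subseteq\mathbb P^1_\Q$ and the Segre embedding, we regard $W$ as a $\Q$-scheme $W_0$ defined by forms $g_1,\dots,g_s\in\Q[x_0,\dots,x_k]$. A point of $W_0$ over a field $\EE'$ is an embedding $\EE\to\EE'$ together with an $\EE'$-point of $W$.

Choose $e\ge r+2$ larger than all $\deg g_t$. Let $D$ be the space of forms of degree $e$. Let $R\subseteq\Sym^jD$ be the preimage, under multiplication, of the degree $je$ part of the ideal $(g_1,\dots,g_s)$. Then $\Phi\circ\Sym^j\phi$ vanishes on $R$ iff
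\begin{equation}\label{e:lambda}
\Phi(\phi f_1,\dots,\phi f_j)=\lambda(f_1\cdots f_j)
\end{equation}
for some linear map $\lambda$ on the forms of degree $je$ that vanishes on the ideal. By Lemma~\ref{l:gadget}, it suffices to show that a nonzero feasible $\phi$ exists iff $W(\EE)\ne\emptyset$.

If $y\in\EE^{k+1}$ represents a point of $W_0$, then $\phi(f)=\iota(f(y))$ is nonzero and feasible, with $\lambda(f)=\rho(f(y))$.

Conversely, let $\phi\ne0$ be feasible. The $e$th powers of linear forms span $D$, and so after a linear change of coordinates $\phi(x_0^e)\ne0$. We set $x_0=1$. Now $D$ consists of the polynomials of degree at most $e$ in $x_1,\dots,x_k$, and $\phi(1)\neq0$. By (\ref{e:aniso}) and (\ref{e:lambda}),
\begin{equation}\label{e:zero}
\phi(f)=0\iff\lambda(f^j)=0 .
\end{equation}
In particular, $\phi(g_t)=0$ for all $t$. We also have
\begin{equation}\label{e:ideal}
\phi(f)=0,\quad\deg f\le e-2\quad\Longrightarrow\quad\phi(x_lf)=0 .
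\end{equation}
Indeed, $x_l^jf^{j-1}$ has degree at most $j+(j-1)(e-2)\le(j-1)e$, and so it is a sum of products of $j-1$ elements of $D$. Thus $\lambda(f\cdot x_l^jf^{j-1})=0$ by (\ref{e:lambda}), and (\ref{e:zero}) applies.

Let $U_a$ be the image under $\phi$ of the polynomials of degree at most $a$. Since $\dim U_0=1$ and $\dim U_r\le r$, we have $U_a=U_{a+1}=:U$ for some $a$ with $a+1\le r\le e-2$. By (\ref{e:ideal}), the rule $T_l\phi(f)=\phi(x_lf)$, $\deg f\le a$, defines operators $T_l$ on $U$. Again by (\ref{e:ideal}), the rule remains valid whenever $\deg f\le e-2$ and $\phi(f)\in U$. It follows that the $T_l$ commute and, by induction on the degree, that $\phi(f)=f(T_1,\dots,T_k)\phi(1)$ for $\deg f\le e-1$.

So $U$ is a cyclic module generated by $\phi(1)$. We identify it with a nonzero quotient algebra of $\Q[x_1,\dots,x_k]$, in which all $g_t$ vanish. By (\ref{e:lambda}), an operator $T_l$ can be moved from one argument of $\Phi$ to another. Hence
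\[
\Phi(v_1,\dots,v_j)=\Phi(v_1\cdots v_j,1,\dots,1)\qquad\text{for }v_1,\dots,v_j\in U .
\]
If $v^2=0$ in $U$, then $F_j(v)=0$, and so $v=0$ by (\ref{e:aniso}). Thus $U$ is reduced, and therefore a product of number fields. Let $\EE'$ be one of the factors. The inclusion $\EE'\subseteq U\subseteq\Pi_i$ shows that $\EE'$ is admissible, and the projection $U\to\EE'$ gives a point of $W_0$ over $\EE'$. The corresponding embedding $\EE\to\EE'$ is an isomorphism, by the maximality of the degree of $\EE$. So $W(\EE)\ne\emptyset$.
\end{proof}

\subsection{A target for which Theorem~\ref{t:main} fails}\label{s:fail}

Let $Y=S^4\vee S^7$ and $n=20$. The rational homotopy Lie algebra of $Y$ is free on generators of degrees $3$ and $6$. So $\Pi_{10}=\Q$, its generator has a nonzero Whitehead square, and $\Pi_{20}=0$. Isotropy fails at $i=10$, with $j=2$ and $\EE=\Q$.

The complexes $X$ in the above reduction have no cohomology in degrees $4$ and $7$, and so $f^*u=0$ for all $f$ and $u$. In a description as in Theorem~\ref{t:main}, only the finitely many, computable pairs $(c,a)$ with $w_c(a)=0$ could then contribute. Such a description would decide the finiteness of $[X,Y]$, and hence Hilbert's tenth problem over~$\Q$.

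\section{Hardness for even spheres}

\subsection{Dimension $2d-1$}

\begin{proof}[Proof of Theorem~\ref{t:sphere}(a)]
Counting independent sets in a bipartite graph is \#P-hard \cite{PB}. Let the graph have vertex classes $V_1,V_2$ and edge set $E$. Let $T$ be the homotopy fiber of $x^2\colon K(\Z,d)\to K(\Z,2d)$. The fundamental class lifts to a rational equivalence $S^d\to T$, whose homotopy fiber $F$ is $(d-1)$-connected and has finite homotopy groups. Let $p$ be an odd prime that divides none of the orders $|\pi_i(F)|$, $i\le 2d$.

We take a wedge of Moore spaces $M_v=S^{d-1}\cup_pe^d$, $v\in V_1$, and spheres $S^{d-1}_w$, $w\in V_2$. For every edge $vw$, we glue in $M_v\times S_w^{d-1}$ along $M_v\vee S_w^{d-1}$. The resulting $X$ has a triangulation of size polynomial in $p$ and the size of the graph. Its only nonzero reduced integral cohomology groups are
\[
H^{d-1}=\Z^{V_2},\qquad H^d=(\Z/p)^{V_1},\qquad H^{2d-1}=(\Z/p)^E,
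\]
and $(a\smile b)_{vw}=a_vb_w$ for $a\in H^d$ and $b\in H^{d-1}$. All groups $H^i(X;\pi_i(F))$ and $H^{i+1}(X;\pi_i(F))$ vanish, and so $[X,S^d]=[X,T]$. On $X\times S^1$ we have $(a\times 1+b\times[S^1])^2=2(a\smile b)\times[S^1]$. So Lemma~\ref{l:fiber} gives
\begin{align*}
|[X,S^d]|&=\sum_{a\in H^d}|H^{2d-1}/(2a\smile H^{d-1})|\\
&=p^{|E|-|V_2|}\cdot\bigl|\{(a,b)\in(\Z/p)^{V_1\cup V_2}: a_vb_w=0\text{ for all }vw\in E\}\bigr|\\
&=p^{|E|-|V_2|}\sum_{S\text{ independent}}(p-1)^{|S|}.
\end{align*}
The values for the first $|V_1|+|V_2|+1$ allowed primes determine the independence polynomial by interpolation, and with it the number of independent sets.
\end{proof}

\subsection{Dimension $2d$}

Encoding quadratic forms by Whitehead products is the method of \cite{ext,thesis}. For the target $S^d$ we must also remove the essential maps that come from $\pi_{2d}(S^d)$ on the top cells. The next lemma does this.

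\begin{lemma}\label{l:shield}
For even $d\ge4$, there are a finite $1$-connected complex $Z$ with $\dim Z\le 2d-2$ and an element $\gamma\in\pi_{2d-1}(Z)$ such that $f\gamma$ has finite order for every $f\colon Z\to S^d$, and every map $Z\cup_\gamma e^{2d}\to S^d$ is nullhomotopic.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:sphere}(b)]
By \cite{Poonen} and the Veronese embedding, it suffices to treat the question whether integral quadratic forms $q_t=\sum_{k\le l}c_{tkl}a_ka_l$, $1\le t\le s$, have a common nonzero zero $a\in\Z^r$. We may assume that the list contains the negative of each of its members. Take $Z$ and $\gamma$ from Lemma~\ref{l:shield} if $d\ge4$. If $d=2$, let $Z=S^2$ and let $\gamma=\eta$ be the Hopf map.

Let $X_0$ be a wedge of $r$ spheres $S^d$, with inclusions $\iota_k$. We form $X$ from the wedge of $X_0$ with $s$ copies $(Z_t,\gamma_t)$ of $(Z,\gamma)$ by attaching, for each $t$, a $2d$-cell along $\gamma_t+\sum c_{tkl}[\iota_k,\iota_l]$. A map $f$ on the wedge, with degrees $a$ on $X_0$, extends to $X$ iff
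\[
q_t(a)[\id,\id]+f\gamma_t=0\quad\text{in }\pi_{2d-1}(S^d)\text{ for all }t .
\]
So a nonzero common zero gives an essential map, constant on the $Z_t$.

Conversely, let $f\colon X\to S^d$ be any map. For $d\ge4$, the element $[\id,\id]$ has infinite order while $f\gamma_t$ has finite order, and so all $q_t(a)=0$. For $d=2$ we have $[\id,\id]=\pm2\eta$ and $f\gamma_t=y_t^2\eta$, where $y_t$ is the degree on $Z_t$. Since both $q_t$ and $-q_t$ occur, again all $q_t(a)=0$.

If there is no nonzero common zero, then $a=0$, and $f$ factors through $X/X_0$. This is a wedge of copies of $Z\cup_\gamma e^{2d}$, and so for $d\geq4$ the map $f$ is nullhomotopic by the lemma. For $d=2$ it is a wedge of copies of $\mathbb{CP}^2$. A map $\mathbb{CP}^2\to S^2$ has degree $0$ on $S^2$, and so it comes from $\pi_4(S^2)$. This group is generated by $\eta\circ\Sigma\eta$, which becomes null on $\mathbb{CP}^2$ by the Puppe sequence. So $f$ is nullhomotopic in this case too.
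\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:shield}]
Since $d-1$ is odd, there is a James fibration $S^{d-1}\to\Omega S^d\xrightarrow{H}\Omega S^{2d-1}$; see \cite{Whitehead}. It gives an exact sequence
\[
\pi_{2d-1}(S^{d-1})\xrightarrow{\Sigma}\pi_{2d}(S^d)\xrightarrow{H}\Z/2\longrightarrow\pi_{2d-2}(S^{d-1})\xrightarrow{\Sigma}\pi_{2d-1}(S^d).
\]
The generator of $\Z/2$ goes to $\omega\eta$. Here $\omega\in\pi_{2d-3}(S^{d-1})$ is the Whitehead square, and $\eta$ denotes any suspension of the Hopf map.

Let $Z'$ be a wedge of spheres $S^{d-1}$, one for each element $\beta$ of the finite group $\pi_{2d-1}(S^{d-1})$, and put $\gamma'=\sum\iota_\beta\beta$. If $\omega\eta\ne0$, we take $(Z,\gamma)=(Z',\gamma')$.

If $\omega\eta=0$, let $\Theta$ be the finite set of all $\theta\in\pi_{2d-3}(S^{d-1})$ with $\theta\eta=0$. Let $Z''$ be a wedge of spheres $S^{d-1}$ indexed by $\Theta$, with a $(2d-2)$-cell attached along $\sum\iota_\theta\theta$. The composition of this attaching map with $\eta$ is zero. So there is $\gamma''\in\pi_{2d-1}(Z'')$ that becomes $\eta$ under the collapse map $c\colon Z''\to S^{2d-2}$. We take $Z=Z'\vee Z''$ and $\gamma=\gamma'+\gamma''$.

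First we show that for every $f\colon Z\to S^d$, the class $f\gamma$ has finite order, and that it is zero only if $f$ is nullhomotopic. In the first case $f$ is always nullhomotopic. In the second case $f$ factors through $c$, by a map that has the form $\Sigma\theta$ by the Freudenthal theorem. Then $f\gamma=\Sigma(\theta\eta)$ has order at most $2$. The last map in the exact sequence is now injective, and so $f\gamma=0$ implies $\theta\in\Theta$. Then $\Sigma\theta$ factors through the suspended attaching map, and $f$ is nullhomotopic by the Puppe sequence.

Consequently, every map $Z\cup_\gamma e^{2d}\to S^d$ comes from an element of $\pi_{2d}(S^d)$. By the Puppe sequence, it remains to show that all these elements lie in the subgroup
\[
\{g\gamma: g\colon Z\to\Omega S^d\}\subseteq\pi_{2d-1}(\Omega S^d)=\pi_{2d}(S^d).
\]
Projecting onto the sphere indexed by $\beta$ shows that this subgroup contains $\Sigma\beta$, and so it contains $\ker H$. In the first case this is the whole group. In the second case $\omega\in\Theta$, and projecting onto the sphere indexed by $\omega$ gives a map
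\[
g\colon Z\to S^{d-1}\cup_\omega e^{2d-2}=J_2(S^{d-1})\subseteq\Omega S^d .
\]
On $J_2(S^{d-1})$ the map $H$ is the collapse onto $S^{2d-2}$. Hence $H(g\gamma)=\eta\ne0$, and again the subgroup is everything.
\end{proof}

\end{document}
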